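\documentclass[aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dc}{\Delta_{\rm c}}
\newcommand{\Da}{\Delta_{\rm a}}
\newcommand{\wpr}{\omega_{\rm p}}
\newcommand{\tr}{\operatorname{tr}}

\title{Dark Fringes at Every Rung of an Overdamped Jaynes--Cummings Ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cavity too lossy to support Rabi oscillations can still show, in reflection, an avoided crossing close to that of the undamped atom-cavity system. This effect is approximate, is confined to the lowest doublet, and also occurs for classical oscillators. Here we show theoretically that every doublet of the Jaynes--Cummings ladder can be displayed exactly, however strong the damping. When the output light passes through a suitably balanced linear interferometer, the $n$-fold coincidence rate vanishes, at leading order in the probe power, whenever $n$ probe photons match an eigenvalue of the $n$th undamped doublet. One interferometer serves for all $n$. We find the line shape in closed form, prove that it has no other zeros on any overdamped rung, and show that for $n\ge2$ no classical field can reproduce it. The construction extends to any number of atoms.
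\end{abstract}

\maketitle

The energy levels of a quantum system are normally read from its resonances, and a resonance is only as sharp as the damping allows. For an atom in a cavity the levels form a ladder of doublets, whose splitting grows as the square root of the excitation number \cite{Jay63}. The lowest doublet is also found in a pair of classical oscillators \cite{Zhu90}, so it is the higher rungs that test the quantum description. These have been resolved under strong coupling \cite{Bru96,Sch08,Fin08}. In a sufficiently fast cavity, decay removes the splitting from the resonances altogether. Lien {\it et al.}\ found that the reflection minima of such a cavity nevertheless lie close to the lowest undamped doublet \cite{Lie16}. Can the rest of the ladder be seen as well?

Here we show that it can, with no restriction on the ratio of coupling to damping. We add a small amount of the atomic field to the reflected light and count the result in coincidence with $n-1$ heralding photons. The amplitude for this event contains as a factor the characteristic polynomial of the undamped Hamiltonian on the $n$th rung. Each eigenvalue therefore appears as a dark fringe. For $n=1$ this makes the avoided crossing of Ref.~\cite{Lie16} exact, and for $n\ge2$ it displays the anharmonicity of the ladder.

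Several lines of work lead up to this result. In linear optics, it is well understood that scattering zeros and resonances belong to different effective Hamiltonians, so that the zeros can split when the resonances do not \cite{Zan14,Swe20,Bon25}. That theory describes one excitation. Higher rungs can be addressed by coincidence spectroscopy \cite{Car96,Hor99}, which Laussy {\it et al.}\ extended to losses comparable with the coupling \cite{Lau12}. There the signatures are peaks associated with the damped resonances. Exact zeros of photon correlations can be produced by mixing output fields, by adding a local oscillator, or by applying a second drive \cite{Fla13,Zub20,Abd26}. Those zeros are designed for antibunching and are not tied to the undamped levels. Finally, a Hamiltonian can be reconstructed by inverting sets of steady-state correlations \cite{Bai20} or scattering data \cite{Sax24,Lei26}. In particular, Lei {\it et al.}\ recover the two-photon response of an isolated lossless Kerr network by removing its leads in the data analysis \cite{Lei26}. What is new here, to our knowledge, is a counting rate whose zeros are the undamped eigenvalues themselves, for every photon number and with both atom and cavity decaying.

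We first set out the model and identify what limits the reflection signal. We then construct the coincidence signal, describe its spectrum, and extend it to ensembles. The longer derivations are given in Methods.

\section{Results}

\subsection{Theoretical framework}

We use the conventions of Ref.~\cite{Lie16}. With $\hbar=1$ and $g>0$, the undamped Hamiltonian is
\begin{equation}
H=\omega_{\rm c}\,a^\dagger a+\omega_{\rm a}\,\sigma^\dagger\sigma-g\,(\sigma^\dagger a+\sigma a^\dagger),
\end{equation}
where $a$ and $\sigma$ lower the cavity and the atom. It conserves $N_{\rm exc}=a^\dagger a+\sigma^\dagger\sigma$, and we write $\ket{0}$ for its state with no excitations. On the $n$th rung the eigenvalues are
\begin{equation}
E_n^\pm=n\omega_{\rm c}+\frac{\omega_{\rm a}-\omega_{\rm c}}{2}\pm\sqrt{ng^2+\frac{(\omega_{\rm a}-\omega_{\rm c})^2}{4}}\,.
\end{equation}
For a probe of frequency $\wpr$, let $\Delta_{\rm a,c}=\wpr-\omega_{\rm a,c}$ and $D_n=\Da+(n-1)\Dc$. The undamped $n$-photon resonances are the zeros of
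\begin{equation}
\chi_n\equiv\Dc D_n-g^2=\frac{1}{n}\,(n\wpr-E_n^+)(n\wpr-E_n^-).
\label{eq:chi}
\end{equation}

The cavity field and the atomic dipole decay at rates $\kappa>0$ and $\gamma>0$, and the probe drives the cavity with amplitude $\eta>0$. In the frame of the probe,
\begin{equation}
\dot\rho=-M\rho-\rho M^\dagger+\eta\,[a^\dagger-a,\rho]+2\kappa\,a\rho a^\dagger+2\gamma\,\sigma\rho\sigma^\dagger ,
\label{eq:master}
\end{equation}
where $M=\Gamma+i(H-\wpr N_{\rm exc})$ and $\Gamma=\kappa a^\dagger a+\gamma\sigma^\dagger\sigma$. At $\omega_{\rm a}=\omega_{\rm c}$ the complex eigenvalues of $H-i\Gamma$ on rung $n$ differ by $\sqrt{4ng^2-(\kappa-\gamma)^2}$. We call the rung overdamped when $2g\sqrt n\le|\kappa-\gamma|$, since its two resonances then have the same frequency.

A weak probe is described by the usual hierarchy of amplitudes \cite{Car91,Lu23,Abd26},
\begin{equation}
\ket{\psi_0}=\ket{0},\qquad M\ket{\psi_n}=a^\dagger\ket{\psi_{n-1}},
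\label{eq:hier}
\end{equation}
where $\ket{\psi_n}$ has $n$ excitations. Let $Y$ be a homogeneous polynomial of degree $n$ in $\eta$, $a$ and $\sigma$. Define $\A[Y]=\sum_j\bra{0}Y\ket{\psi_j}$, with $\eta$ set to $1$ in $Y$. In the stationary state of Eq.~(\ref{eq:master}) (see Methods),
\begin{equation}
\avg{Y}=\eta^n\A[Y]+O(\eta^{n+2}),\qquad
\avg{Y^\dagger Y}=\eta^{2n}|\A[Y]|^2+O(\eta^{2n+2}).
\label{eq:weak}
\end{equation}
If $Y$ is a product of $n$ linear combinations of the fields, then $\avg{Y^\dagger Y}$ is proportional to the zero-delay coincidence rate of $n$ detectors viewing those combinations \cite{Gar85}. We call $|\A[Y]|^2$ the weak-probe rate.

Put $K=\kappa-i\Dc$ and $G=\gamma-i\Da$, and let $c_n=\A[a^n]$ and $s_n=\A[a^{n-1}\sigma]$, with $c_0=1$ and $s_0=0$. The two components of Eq.~(\ref{eq:hier}) read
\begin{align}
Kc_n&=c_{n-1}+ig\,s_n, \label{eq:c}\\
[(n-1)K+G]\,s_n&=(n-1)\,s_{n-1}+ig\,c_n. \label{eq:s}
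\end{align}

In Ref.~\cite{Lie16} the input mirror accounts for half of the cavity decay, so the reflected field is proportional to $\eta-\kappa a$. Its amplitude is
\begin{equation}
\A[\eta-\kappa a]=-\frac{\chi_1+i\gamma\Dc}{KG+g^2}\,.
\label{eq:refl}
\end{equation}
This never vanishes, because $\chi_1=0$ requires $\Dc\neq0$. Nor do its minima lie exactly on $\chi_1=0$. Writing $u-iv=g^2/G-i\Dc$ with $u,v$ real, the reflectivity is $(u^2+v^2)/[(\kappa+u)^2+v^2]$. At fixed $\Da$ it is therefore least at $v=0$, that is, at $\Dc=g^2\Da/(\Da^2+\gamma^2)$ instead of $g^2/\Da$.

Counting pairs of reflected photons does not give a dark fringe on the second rung either. Even in the limit $\gamma\to0$, Eqs.~(\ref{eq:c}) and (\ref{eq:s}) give
\begin{equation}
\A[(\eta-\kappa a)^2]=\frac{\chi_1\chi_2-i\kappa\Dc\,(2g^2-\Da\Dc)}{(KG+g^2)\,[K(K+G)+g^2]}\,,
\end{equation}
and at $\chi_2=0$ the numerator has modulus $\kappa|\Dc|(g^2+\Dc^2)>0$.

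\subsection{Probing the dressed system}

We keep the same probe but change the detection. With a real mixing ratio $\lambda$, form the two fields
\begin{equation}
h=a+\lambda\sigma,\qquad d=\eta-\kappa a-\gamma\lambda\sigma .
\label{eq:hd}
\end{equation}
The herald $h$ is a superposition of cavity emission and fluorescence. The field $d$ is the reflected light with a fluorescence admixture, which balances the atomic decay just as the mirror transmission balances the cavity decay. If the fluorescence is inaccessible, both fields can be derived from the reflected light alone, to any accuracy, using a local oscillator and a short delay line (see Methods).

One detector views $d$ and $n-1$ detectors share $h$. Since $\sigma^2=0$,
\begin{equation}
h^{n-1}d=(\eta-\kappa a)\,a^{n-1}+\lambda\left[(n-1)(\eta-\kappa a)\,a^{n-2}\sigma-\gamma\,a^{n-1}\sigma\right].
\label{eq:expand}
\end{equation}
By Eq.~(\ref{eq:c}) the first term has amplitude $c_{n-1}-\kappa c_n=-i(\Dc c_n+gs_n)$. By Eq.~(\ref{eq:s}) the square bracket has amplitude $-i(gc_n+D_ns_n)$. Hence
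\begin{equation}
\A[h^{n-1}d]=-i\left[(\Dc+\lambda g)\,c_n+(g+\lambda D_n)\,s_n\right].
\label{eq:bridge}
\end{equation}
Both coefficients are real and contain neither decay rate. They vanish together precisely when $\lambda=-\Dc/g$ and $\chi_n=0$, which is the condition for $\bra{0}h^n$ to be an eigenstate of $H$ with energy $n\wpr$.

The interferometer thus works as a bridge, and it can in principle be balanced without knowing $g$. Provided $c_n^*s_n$ is not real, Eq.~(\ref{eq:bridge}) vanishes only when both coefficients do. The proviso fails at no more than finitely many probe frequencies (see Methods). Apart from these, a null found by scanning $\lambda$ and $\wpr$ gives both an eigenvalue and its eigenvector.

Such a search is poorly conditioned when $c_n^*s_n$ is nearly real. It is simpler to take $g$ from the linear spectrum and set
\begin{equation}
\lambda=-\Dc/g
\label{eq:lambda}
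\end{equation}
throughout the scan. This setting does not involve $n$, and we use it from now on. Equation~(\ref{eq:bridge}) becomes
\begin{equation}
\boxed{\;\A[h^{n-1}d]=\frac{i\,s_n}{ng}\,(n\wpr-E_n^+)(n\wpr-E_n^-)\;}
\label{eq:main}
\end{equation}
for every $n\ge1$ and all detunings and decay rates. This is our main result. The weak-probe $n$-fold coincidence rate is zero at both undamped eigenvalues of rung $n$.

The remaining factor $s_n=\A[h^{n-1}\sigma]$ is the amplitude obtained when the last detector views the fluorescence in place of $d$. Wherever $s_n\ne0$, the ratio of the two counting rates is therefore
\begin{equation}
\lim_{\eta\to0}\frac{\avg{d^\dagger h^{\dagger\,n-1}h^{n-1}d}}{\avg{\sigma^\dagger h^{\dagger\,n-1}h^{n-1}\sigma}}=\frac{\chi_n^2}{g^2}\,.
\label{eq:ratio}
\end{equation}
The damping has dropped out of this entire spectrum, and not only out of the positions of its zeros.

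\subsection{Predicted spectra}

The hierarchy can be solved for all $n$ (see Methods). With $y=g^2/K^2$ and $\alpha=G/K+y$, the result is
\begin{equation}
\A[h^{n-1}d]=-\frac{\chi_n\,F_n}{K^{n-1}(KG+g^2)}\,,\qquad F_n={}_1F_1(1-n;\,1+\alpha;\,y),
\label{eq:closed}
\end{equation}
where the confluent hypergeometric series terminates after $n$ terms. For $n=1$ this is Eq.~(\ref{eq:refl}) without the term $i\gamma\Dc$, so the lowest avoided crossing becomes exact and completely dark.

We prove in Methods that $F_n$ is nonzero at all real detunings whenever
\begin{equation}
n\le2+\frac{(\kappa+\gamma)^2}{4g^2}\,.
\label{eq:range}
\end{equation}
This range includes every overdamped rung, whether the cavity or the atom decays faster. Within it, the weak-probe rate vanishes \emph{if and only if} $n\wpr=E_n^\pm$. In the plane of the two detunings, the dark lines are then exactly the two branches of the $n$th undamped avoided crossing.

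For a fast cavity $F_n$ is close to unity. In terms of the modified Bessel function $I_0$,
\begin{equation}
|F_n-1|\le I_0\!\left(2g\sqrt{n-1}/\kappa\right)-1 .
\label{eq:bessel}
\end{equation}
Take $\Da=\Dc=\Delta$, fix $n$, and let $g,\gamma,|\Delta|\ll\kappa$. The weak-probe rate reduces to
\begin{equation}
|\A[h^{n-1}d]|^2\simeq\frac{1}{\kappa^{2n}}\,\frac{(n\Delta^2-g^2)^2}{\Delta^2+w^2}\,,
\end{equation}
where $w=\gamma+g^2/\kappa$ is the Purcell-broadened width measured in Ref.~\cite{Lie16}. A bright centre separates two zeros at $\Delta=\pm g/\sqrt n$, and increasing $\kappa$ neither moves nor merges them.

As an example, take the values $\{g,\kappa,\gamma\}/(2\pi)=\{95,3000,3\}$\,MHz used for illustration in Ref.~\cite{Lie16}. The first 248 rungs are overdamped, and Eq.~(\ref{eq:range}) holds up to $n=251$. The one-, two- and three-photon fringes lie at $\Delta/(2\pi)=\pm95$, $\pm67.2$ and $\pm54.8$\,MHz, deep inside a cavity line of half-width 3\,GHz.

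The factor $\sqrt n$ is not built into the detection. Suppose the atom is replaced by a harmonic oscillator with the same linear response. The stationary state is then coherent, and the $n$-fold amplitude is $\A[h]^{n-1}\A[d]$. Here $\A[h]\ne0$, because $s_1/c_1=ig/G$ is not real. The same apparatus would thus show fringes of every order at $\chi_1=0$ and nowhere else.

More generally, no classical field can reproduce a fringe with $n\ge2$. At such a fringe $\chi_1=-(n-1)\Dc^2\neq0$, so $\avg{h}$ and $\avg{d}$ are both of exact order $\eta$. By Eq.~(\ref{eq:weak}), the normally ordered variances $\avg{h^\dagger h}-|\avg{h}|^2$ and $\avg{d^\dagger d}-|\avg{d}|^2$ are $O(\eta^4)$. Consider classical random amplitudes with these means and variances. By Chebyshev's inequality, both moduli exceed half the moduli of their means with probability $1-O(\eta^2)$. Their coincidence rate is then at least a positive constant times $\eta^{2n}$, whereas the actual rate is $O(\eta^{2n+2})$.

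\subsection{Atomic ensembles}

Now let the cavity contain $N$ two-level atoms, with lowering operators $\sigma_j$ and independent decay rates $\gamma_j>0$. Let $H$ be any Hamiltonian that conserves the total excitation number and obeys $H\ket{0}=0$. Unequal couplings, unequal frequencies and dipole-dipole interactions are all allowed.

Every state with $n$ excitations can be written as $\bra{0}P$, where $P$ is a homogeneous polynomial of degree $n$ in $a$ and the $\sigma_j$, of degree at most one in each $\sigma_j$. To it we assign the signal
\begin{equation}
Y_P=(\eta-\kappa a)\,\frac{\partial P}{\partial a}-\sum_j\gamma_j\,\sigma_j\frac{\partial P}{\partial\sigma_j}\,.
\label{eq:YP}
\end{equation}
For one atom, $P=h^n/n$ gives $Y_P=h^{n-1}d$. In general $\bra{0}Pa^\dagger=\bra{0}\partial P/\partial a$ and $\bra{0}P\sigma_j^\dagger\sigma_j=\bra{0}\sigma_j\,\partial P/\partial\sigma_j$. Using Eq.~(\ref{eq:hier}), we obtain
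\begin{equation}
\A[Y_P]=\bra{0}P\left(a^\dagger\ket{\psi_{n-1}}-\Gamma\ket{\psi_n}\right)=-i\,\bra{0}P\,(n\wpr-H)\ket{\psi_n}.
\label{eq:general}
\end{equation}
If $\bra{0}P$ is an eigenstate of energy $E$, this equals $-i(n\wpr-E)\A[P]$. Every eigenstate that the probe excites at $n\wpr=E$ therefore gives a simple zero there, whatever the damping. As $Y_P$ is in general a sum of products, the signal is now the field moment $\avg{Y_P}$, which can be measured with linear detectors \cite{Sil10}.

For identical atoms, described by the Tavis--Cummings Hamiltonian \cite{Tav68}, only the collective dipole $S=\sum_j\sigma_j$ is needed, and the converse also holds (see Methods). For a polynomial $P(a,S)$ with $\bra{0}P\ne0$, the amplitude $\A[Y_P]$ vanishes throughout an open set of decay rates $(\kappa,\gamma)$ if and only if $\bra{0}P$ is an eigenstate of energy $n\wpr$. When $\kappa>\gamma$, these nulls can also be recorded by direct $n$-fold counting, using a decaying probe (see Methods).

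For example, at $\Da=\Dc=\Delta$ the choice $P=a^2-2\Delta\,aS/(Ng)+S^2/N$ gives
\begin{equation}
\A[Y_P]=\frac{2i}{Ng}\left[2\Delta^2-(2N-1)g^2\right]\A[aS],
\label{eq:TC}
\end{equation}
and $\A[aS]$ never vanishes. The two-photon nulls lie at $\Delta=\pm g\sqrt{N-1/2}$, while the one-photon nulls lie at $\pm g\sqrt N$. Together they fix $g$ and $N$ separately, whereas the linear spectrum depends only on $Ng^2$.

\section{Discussion}

We have shown that the whole undamped ladder appears in the light leaving an overdamped cavity, as exact zeros of the weak-probe coincidence rates. The decay rates enter the balancing of the field $d$, but not the positions of the fringes or the ratio~(\ref{eq:ratio}). The fringes do not imply that Rabi oscillations have been restored, a distinction that has been debated for linear scattering zeros \cite{Ebr25,She26}. The resonances remain overdamped, and it is the spectrum of $H$ that is displayed.

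The method has costs. At the two-photon fringe, with $\gamma\ll g\ll\kappa$, Eq.~(\ref{eq:closed}) shows that $d$ carries a fraction of about $g^2/(2\kappa^2)$ of the incident flux. This is $5\times10^{-4}$ in our example, and stray reflection must be kept below that level. The rates also fall as the $n$th power of the probe flux, so low orders will be the practical ones. Finite probe power, finite time resolution and pure dephasing will partly fill the counting fringes. For the field moment of a single atom, however, the null survives dephasing, and the effect of finite power is given exactly by one further measurable term (see Methods). Our results are theoretical. A test would be simplest with a fixed number of emitters at fixed coupling, such as a trapped atom or a superconducting qubit in a fast resonator.

\section{Methods}

\subsection{Weak-probe limit}

The leading blocks of the density matrix are known to factorise \cite{Car91,Abd26}. We include a proof with control of the remainder, valid for any $N$. Let $\rho$ be a stationary state and $\rho_{jk}$ its block between $j$ and $k$ excitations. Let $\mu>0$ be the smallest decay rate, so that $\Gamma\ge\mu N_{\rm exc}$. Define
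\[
p_j=\tr\rho_{jj},\qquad q_j=\tr(\Gamma\rho_{jj}),\qquad f_j={\rm Re}\,\tr(a^\dagger\rho_{j-1,j}).
\]
The trace of the $jj$ block of Eq.~(\ref{eq:master}) gives $q_{j+1}-\eta f_{j+1}=q_j-\eta f_j$. Since $q_0=f_0=0$, it follows that $q_j=\eta f_j$. The Cauchy--Schwarz inequality and $\kappa a^\dagger a\le\Gamma$ give $f_j^2\le p_{j-1}q_j/\kappa$. Hence $j\mu\,p_j\le q_j\le\eta^2p_{j-1}/\kappa$, and
\begin{equation}
p_j\le\frac{\epsilon^j}{j!}\,,\qquad \|\rho_{jk}\|_1\le\sqrt{p_jp_k}\,,\qquad \epsilon=\frac{\eta^2}{\kappa\mu}\,,
\label{eq:poisson}
\end{equation}
where the bound on the trace norm follows from $\rho\ge0$. All moments are therefore finite, at any probe power. The same bounds hold uniformly in every truncation of $N_{\rm exc}$, so a stationary state exists as a limit of truncated ones.

By Eq.~(\ref{eq:poisson}), $\rho_{jk}=O(\eta^{j+k})$ and $p_0=1-O(\eta^2)$. In the $jk$ block of the master equation, the jump terms involve $\rho_{j+1,k+1}$, and two of the drive terms involve $\eta\rho_{j+1,k}$ and $\eta\rho_{j,k+1}$. These are all $O(\eta^{j+k+2})$, leaving
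\begin{equation}
M\rho_{jk}+\rho_{jk}M^\dagger=\eta\,(a^\dagger\rho_{j-1,k}+\rho_{j,k-1}\,a)+O(\eta^{j+k+2}).
\end{equation}
For $j+k>0$ the map on the left has the inverse $X\mapsto\int_0^\infty e^{-Mt}Xe^{-M^\dagger t}dt$, of norm at most $1/[(j+k)\mu]$. Induction on $j+k$ with Eq.~(\ref{eq:hier}) gives
\begin{equation}
\rho_{jk}=\eta^{j+k}\ket{\psi_j}\bra{\psi_k}+O(\eta^{j+k+2}).
\end{equation}

Now evaluate $\tr(Y\rho)$ and $\tr(Y\rho Y^\dagger)$ as sums over the number $l$ of excitations that remain after $Y$ has acted. The terms with $l=0$ give Eq.~(\ref{eq:weak}). Those with $l\ge1$ are $O(\eta^{n+2l})$ and $O(\eta^{2n+2l})$, respectively. Their sums converge by Eq.~(\ref{eq:poisson}), because the matrix elements of $Y$ grow only polynomially in $l$.

\subsection{Line shape and absence of other zeros}

Put $m=n-1$. Eliminating the $c_n$ from Eqs.~(\ref{eq:c}) and (\ref{eq:s}) gives $s_1=ig/(KG+g^2)$ and, for $m\ge1$,
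\begin{equation}
K^2(m+\alpha)\,s_{m+1}=K(2m-1+\alpha-y)\,s_m-(m-1)\,s_{m-1}.
\label{eq:rec}
\end{equation}
We use two identities for the Laguerre polynomials $L_m^{(\alpha)}(y)$, which hold for all complex $\alpha$ \cite{DLMF}:
\begin{align}
mL_m^{(\alpha)}&=(2m-1+\alpha-y)L_{m-1}^{(\alpha)}-(m-1+\alpha)L_{m-2}^{(\alpha)},\label{eq:L1}\\
mL_m^{(\alpha)}&=(\alpha+1-y)L_{m-1}^{(\alpha+1)}-yL_{m-2}^{(\alpha+2)}.\label{eq:L2}
\end{align}
The second is Laguerre's differential equation combined with $dL_m^{(\alpha)}/dy=-L_{m-1}^{(\alpha+1)}$. By Eq.~(\ref{eq:L1}), the solution of Eq.~(\ref{eq:rec}) is
\begin{equation}
s_n=\frac{ig\,m!\,L_m^{(\alpha)}(y)}{K^{m+2}\,\alpha(\alpha+1)\cdots(\alpha+m)}=\frac{ig\,F_n}{K^{m}(KG+g^2)}\,.
\label{eq:sn}
\end{equation}
The denominators are nonzero, since $K(\alpha+j)=jK+G+g^2/K$ has real part greater than $j\kappa$. With Eq.~(\ref{eq:main}), this proves Eq.~(\ref{eq:closed}).

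The same observation gives $|y/(\alpha+j)|\le g^2/(j\kappa^2)$ for $j\ge1$. The $k$th term of
\[
F_n=\sum_{k=0}^m\binom{m}{k}\frac{(-y)^k}{(\alpha+1)\cdots(\alpha+k)}
\]
is therefore at most $(mg^2/\kappa^2)^k/(k!)^2$ in modulus. Summing over $k\ge1$ proves Eq.~(\ref{eq:bessel}).

To locate the zeros of $F_n$, regard $T_m(G)=K^m m!\,L_m^{(\alpha)}(y)$ as a function of $G$. Then $T_0=1$ and $T_1=G+K$, and neither vanishes. Replacing $G$ by $G+K$ raises $\alpha$ by one, so Eq.~(\ref{eq:L2}) gives
\begin{equation}
T_m(G)=(G+K)\,T_{m-1}(G+K)-(m-1)g^2\,T_{m-2}(G+2K).
\end{equation}
This is the expansion along the last row of a symmetric tridiagonal determinant. Its diagonal is $G+mK,\dots,G+2K,G+K$, and its off-diagonal is $g,g\sqrt2,\dots,g\sqrt{m-1}$. Every diagonal entry has modulus at least $\kappa+\gamma$. For $m\ge2$, the off-diagonal entries in any row sum to less than $2g\sqrt{m-1}$. Under condition~(\ref{eq:range}) the matrix is thus strictly diagonally dominant, so $T_m\ne0$ and $F_n\ne0$.

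Finally, as $\wpr\to\infty$ we have $\alpha\to1$ and $y=O(\wpr^{-2})$, so $F_n=1+O(\wpr^{-2})$. Equations~(\ref{eq:s}) and (\ref{eq:sn}) then give $igc_n/s_n=G+O(\wpr^{-1})$, whose real part tends to $\gamma>0$. Hence ${\rm Im}(c_n^*s_n)$ is a rational function of $\wpr$ that is not identically zero, and it has only finitely many real roots.

\subsection{Finite power and dephasing}

At any probe power, the stationary equations for $\avg{a^n}$ and $\avg{a^{n-1}\sigma}$ are
\begin{align}
K\avg{a^n}&=\eta\avg{a^{n-1}}+ig\avg{a^{n-1}\sigma},\\
[(n-1)K+G]\avg{a^{n-1}\sigma}&=(n-1)\eta\avg{a^{n-2}\sigma}+ig\avg{a^n}-2ig\avg{\sigma^\dagger\sigma a^n}.
\end{align}
Substituting these into Eq.~(\ref{eq:expand}) with $\lambda=-\Dc/g$ gives the exact relation
\begin{equation}
\avg{h^{n-1}d}+2i\Dc\avg{\sigma^\dagger\sigma a^n}=\frac{i\chi_n}{g}\,\avg{a^{n-1}\sigma}.
\label{eq:exact}
\end{equation}
The left side is a normally ordered moment of the output fields, and it vanishes at $n\wpr=E_n^\pm$ for every $\eta$. Its second term is $O(\eta^{n+2})$ by Eq.~(\ref{eq:poisson}). Markovian pure dephasing of the atom leaves Eq.~(\ref{eq:poisson}) unchanged. It also preserves Eq.~(\ref{eq:exact}), provided $\gamma$ in $G$ and $d$ is read as the total decay rate of the dipole.

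\subsection{Detection through the input mirror alone}

Adding a local oscillator to the reflected light gives a field proportional to $a(t)$. An interferometer with delay $\tau$ then supplies
\begin{equation}
\Sigma(t)=\frac{1}{ig}\left[\frac{a(t+\tau)-a(t)}{\tau}+Ka(t)-\eta\right].
\end{equation}
By input-output theory and the regression theorem \cite{Gar85,Car91}, the weak-probe amplitude for unequal detection times is the time-ordered product
\[
\sum_j\bra{0}\mathcal{T}X_1(t_1)\cdots X_n(t_n)\ket{\psi_j},\qquad X(t)=e^{(M-a^\dagger)t}Xe^{-(M-a^\dagger)t}.
\]
Only states with at most $n$ excitations contribute. When each $X_i$ is $a$ or $\sigma$, the operators commute at equal times. The amplitude is then continuous and piecewise smooth in the times, and hence locally Lipschitz.

Since $[M-a^\dagger,a]=-Ka+ig\sigma+1$, the difference $a(t+\tau)-a(t)$ may be replaced, inside the ordered product, by the time integral of this commutator. Replacing $\sigma$ by $\Sigma$ in Eq.~(\ref{eq:hd}) therefore changes the amplitude only by $O(\tau)$. The weak-probe rate at a fringe is then $O(\tau^2)$. The same argument gives $S$ for identical atoms.

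This version also offers a setting in which $g$ does not appear. For $D_n\ne0$, take $\lambda=-g/D_n$. Only the combination $g\Sigma$ is then needed, and this involves just the bare cavity parameters. Equation~(\ref{eq:bridge}) gives $\A[h^{n-1}d]=-i\chi_nc_n/D_n$, which again vanishes at the undamped eigenvalues.

\subsection{Identical atoms}

Here the coupling is $-g(S^\dagger a+Sa^\dagger)$, and $\ket{\psi_n}$ is symmetric in the atoms. Suppose that $\A[Y_P]$ vanishes on an open set of decay rates. It is a rational function of $\kappa$ and $\gamma$, so it vanishes for all positive values.

Set $\kappa=\gamma=z$ and expand each inverse of $M$ in Eq.~(\ref{eq:hier}) in powers of $1/z$. Reaching $k$ atomic excitations takes at least $k$ factors of $igS^\dagger a$, and all terms with exactly $k$ such factors and no others have the same phase. For each $0\le k\le\min(n,N)$, the corresponding component of $\ket{\psi_n}$ is thus of exact order $z^{-n-k}$. These components are linearly independent functions of $z$. Equation~(\ref{eq:general}) then forces $\bra{0}P(n\wpr-H)=0$, which proves the converse. The same independence shows that $\A[P]\ne0$ for generic decay rates, so every symmetric eigenstate is visible.

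Equation~(\ref{eq:TC}) follows from Eq.~(\ref{eq:general}) and the identity, valid for $p+k=n$,
\begin{equation}
\bra{0}a^pS^k(n\wpr-H)=\bra{0}\left[(p\Dc+k\Da)\,a^pS^k+gp\,a^{p-1}S^{k+1}+gk(N-k+1)\,a^{p+1}S^{k-1}\right].
\end{equation}
Solving Eq.~(\ref{eq:hier}) for $n\le2$ with the same identity gives
\begin{equation}
\A[aS]=\frac{igN\,G(K+G)}{(KG+Ng^2)\left\{KG(K+G)+g^2[(N-1)K+NG]\right\}}\ne0 .
\end{equation}

For direct counting we borrow the idea of complex-frequency excitation \cite{Bar17}. Let $\kappa>\gamma$, start from $\ket{0}$, and apply the probe $\eta e^{-\gamma t}$ for $t>0$. At leading order in $\eta$, the amplitudes are $e^{-j\gamma t}\ket{\phi_j(t)}$, where
\[
\frac{d}{dt}\ket{\phi_j}=-M'\ket{\phi_j}+a^\dagger\ket{\phi_{j-1}},\qquad M'=(\kappa-\gamma)a^\dagger a+i(H-\wpr N_{\rm exc}).
\]
On symmetric states with $j\ge1$, every eigenvalue of $M'$ has positive real part. Otherwise there would be a symmetric excited eigenstate of $H$ with no photons, which the coupling forbids. The $\ket{\phi_j}$ therefore converge exponentially to the solution of Eq.~(\ref{eq:hier}) with rates $(\kappa-\gamma,0)$.

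Equation~(\ref{eq:general}) then applies, after removal of the factor $e^{-n\gamma t}$, to the late-time amplitude of $[\eta e^{-\gamma t}-(\kappa-\gamma)a]\,\partial P/\partial a$. The polynomial $\partial P/\partial a$ is homogeneous in the two variables $a$ and $S$, so it splits into $n-1$ linear factors. The signal is thus an $n$-fold coincidence between the reflected field and $n-1$ heralds.

\end{document}
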